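\documentclass{article}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage[totalwidth=460pt,totalheight=680pt]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\origin}{\mathbf{o}}
\newcommand{\xx}{\mathbf{x}_1}
\newcommand{\yy}{\mathbf{x}_2}
\newcommand{\Expect}[1]{\mathbb{E}\left[#1\right]}

\begin{document}

\title{A Short Cut through the Poissonian City}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let traffic travel between all pairs of points of a large disk along near-geodesics of a Poisson line pattern, one of whose lines runs through the centre. How can the limiting flow at the centre be computed? Kendall (``Return to the Poissonian city'', 2014) gave a series built from two ``seminal curves'', with the bound \(\frac{20}{7}3^{-N}+\frac{20}{27}6^{-N}\) on the \(L^1\) error of truncation at stage \(N\). By comparing consecutive increments of slope we give a short proof of the stronger bound \(2\times6^{-N}\) for the same series. However, the series does not equal the flow as was asserted, since it overlooks some separating lines. We give a counterexample and correct each term using finitely many further lines. The corrected series represents the flow exactly, obeys the same bound \(2\times6^{-N}\), and can be simulated effectively.
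\end{abstract}

\section{Introduction}\label{sec:intro}
How much of a random network must be inspected in order to measure the traffic at one point? Aldous and Kendall \cite{AK} used perimeters of Poisson line cells to build short routes in cheap networks. Kendall \cite{K11} sent traffic along these routes in a disk, the ``Poissonian city'', and showed that the scaled flow at the centre has a limit law given by the volume of a random region of \(\mathbb{R}^4\). Mean traffic at other locations was later studied by Gameros Leal \cite{GL}.

The main result of \cite{K14} has two parts. Theorem 3.1 there expresses the volume as an effectively computable series determined by two concave curves, and Theorem 5.1 bounds the \(L^1\) error of truncation at stage \(N\) by
\begin{equation}\label{eq:old}
 \tfrac{20}{7}\times3^{-N}+\tfrac{20}{27}\times6^{-N}\,.
\end{equation}
(All references to \cite{K14} are to its arXiv version.) The proof of \eqref{eq:old} conditions on stage \(N\), unrolls a recursion from each later stage back to \(N\), sums the resulting double series, and then removes the conditioning by two further moment estimates. Here we bound each term directly from neighbouring steps of the recursion. This needs no conditioning or unrolling, and it improves the rate to \(6^{-N}\).

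The result cannot be proved exactly as printed: \emph{the identity in \cite[Theorem 3.1]{K14} is false}, and therefore so is the assertion that the truncations converge to the flow. We prove the improved error bound both for the original series, as an approximation to its own sum, and for a corrected series whose sum is the flow. We know of no earlier correction or alternative proof. The seminal curves, their dynamics and the geometric decomposition all come from \cite{K14}, but everything needed is proved below, apart from standard properties of Poisson processes.

Section \ref{sec:city} defines the flow. Section \ref{sec:curves} gives the corrected representation and the counterexample, and Section \ref{sec:dynamics} obtains the law of a seminal curve from one change of variables. Section \ref{sec:error} proves the error bound, and Section \ref{sec:conclusion} closes with some remarks.

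\section{Flow in the improper city}\label{sec:city}
Write a line as \(\ell(x)=b+ax\), and let \(\Pi\) be the Poisson line process with intensity
\[
 \d\nu\quad=\quad\tfrac12\d a\d b\,.
\]
In terms of \(y_\pm=b\pm a\) this is the measure \(\frac14\d y_-\d y_+\) of \cite{K14}. Adjoin the \(x\)-axis as an extra line. The \emph{cell} \(\mathcal{C}(\xx,\yy)\) of two points is the intersection of those closed half-planes, bounded by these lines, which contain both points. Traffic between the points is shared equally between the two ways round the boundary of the cell. We write \(|\cdot|\) for Lebesgue measure in two or four dimensions, and ignore null sets throughout.

\begin{defn}
Let \(Q_-=(-1,0)\times(0,\infty)\) and \(Q_+=(0,1)\times(0,\infty)\). The \emph{flow} \(F\) through the origin \(\origin\) from the upper half-plane is given by
\[
 2F\quad=\quad\bigl|\{(\xx,\yy)\in Q_-\times Q_+:\origin\in\partial\mathcal{C}(\xx,\yy)\}\bigr|\,.
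\]
\end{defn}

This is the quantity in the two theorems of \cite{K14}. (The total central flow is the sum of two independent copies of \(F\); see \cite[Section 2]{K14}.)

Say that a line \emph{blocks} the pair \((\xx,\yy)\in Q_-\times Q_+\) if it passes above \(\origin\) and below both points. The cell lies in the closed upper half-plane, so \(\origin\) is on its boundary exactly when \(\origin\) belongs to it. A line above both points is also above \(\origin\), so only a blocking line can exclude \(\origin\). Hence \(2F\) \emph{is the volume of the set of pairs blocked by no line of} \(\Pi\).

\section{Seminal curves and hidden lines}\label{sec:curves}
Split the lines of \(\Pi\) with positive intercept into \(\Pi_+\) and \(\Pi_-\) according to the sign of the slope. These two processes are independent, and are mirror images in law. The \emph{seminal curves} are
\[
 \Gamma_\pm(\pm s)\quad=\quad\min\{\ell(\pm s):\ell\in\Pi_\pm\}\,,\qquad0<s\leq1\,,
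\]
and \(G_\pm\) denotes the part of \(Q_\pm\) below \(\Gamma_\pm\). We make the remaining definitions for \(\Gamma=\Gamma_+\). A superscript \(\pm\), when needed, distinguishes them from their mirror counterparts.

The lines of positive slope and intercept that pass below \((s,y)\), where \(s,y>0\), have finite measure \(y^2/(4s)\). So on each interval \([s,1]\) the curve \(\Gamma\) is a minimum of finitely many lines, and it is positive, increasing and concave. The intercepts are positive with infimum \(0\), so \(\Gamma(0+)=0\) and there are infinitely many pieces in all. Write
\[
 \Gamma(x)\quad=\quad\ell_n(x)\quad=\quad Y_n+\sigma_nx\qquad\text{for }S_{n+1}\leq x\leq S_n\,,
\]
where \(1=S_0>S_1>\cdots\to0\), the slopes \(\sigma_n\) increase strictly, and \(Y_n\downarrow0\). Put \(P_n=(S_n,\ell_n(S_n))\) and
\[
 \Delta_n=\{(x,y)\in Q_+:\ell_n(x)<y<\ell_{n+1}(x)\}\,,\qquad
 C_n=\{(x,y)\in G_-:y<\ell_n(x)\}\,.
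\]
Thus \(\Delta_n\) is a triangle with leftmost vertex \(P_{n+1}\). These triangles partition \(Q_+\setminus G_+\), because \(\Gamma(x)=\ell_k(x)<\ell_{k+1}(x)<\cdots\to\infty\) when \(S_{k+1}<x<S_k\).

Up to reflection there are three kinds of pair.
\begin{enumerate}
\item If \(\xx\in G_-\) and \(\yy\in G_+\), then no line blocks the pair.
\item If \(\xx\notin G_-\) and \(\yy\notin G_+\), then the pair is blocked. Indeed, suppose by symmetry that \(\yy\) is the lower point. Some line of \(\Pi_+\) passes below \(\yy\), and having positive slope it passes below \(\xx\) too.
\item If \(\xx\in G_-\) and \(\yy\in\Delta_n\), then \(\ell_n\) blocks the pair unless \(\xx\in C_n\).
\end{enumerate}
A pair in \(C_n\times\Delta_n\) may still be blocked by some other line \(\ell(x)=b+ax\). Since \(\xx\in G_-\), such a line belongs to \(\Pi_+\), and so does not pass below \(P_{n+1}\). It is below \(\ell_n\) at the abscissa of \(\xx\), to the left of \(P_{n+1}\). It is below \(\ell_{n+1}\) at the abscissa of \(\yy\), to the right of \(P_{n+1}\). Its slope therefore lies between theirs, and it remains below \(\ell_n\) further to the left, at the zero \(-Y_n/\sigma_n\) of \(\ell_n\). Thus
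\begin{equation}\label{eq:hidden}
 \sigma_n<a<\sigma_{n+1}\,,\qquad0<b<aY_n/\sigma_n\,.
\end{equation}
This region is bounded, so it contains only a finite set \(H_n\) of lines of \(\Pi_+\). We call them \emph{hidden} lines, since they form no part of \(\Gamma\). Let \(B_n\) be the set of pairs in \(C_n\times\Delta_n\) blocked by some line of \(H_n\). We have proved the following.

\begin{thm}\label{thm:rep}
Almost surely,
\begin{equation}\label{eq:rep}
 2F\quad=\quad\left(\int_0^1\Gamma_-(-s)\d s\right)\left(\int_0^1\Gamma_+(s)\d s\right)
 +\sum_\pm\sum_{n=0}^\infty\Bigl(|C_n^\pm|\,|\Delta_n^\pm|-|B_n^\pm|\Bigr)\,,
\end{equation}
where \(0\leq|B_n^\pm|\leq|C_n^\pm|\,|\Delta_n^\pm|\).
\end{thm}

The series of \cite[Theorem 3.1]{K14} omits the terms \(|B_n^\pm|\). It is
\begin{equation}\label{eq:K}
 K\quad=\quad|G_-|\,|G_+|+\sum_\pm\sum_{n=0}^\infty|C_n^\pm|\,|\Delta_n^\pm|\,.
\end{equation}
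Let \(2F_N\) and \(K_N\) be obtained from \eqref{eq:rep} and \eqref{eq:K} by restricting the sums to \(n\leq N\). The next result shows that the correction is necessary; it is not used in the later proofs.

\begin{prop}\label{prop:false}
With positive probability \(K>2F\), and so \(K_N\) does not converge to \(2F\) in \(L^1\). Moreover \(F\) is not almost surely equal to any function of \((\Gamma_-,\Gamma_+)\).
\end{prop}
\begin{proof}
With positive probability, exactly three lines of \(\Pi_+\) pass below \((1,13)\), one in each of three prescribed small neighbourhoods of
\[
 2+4x\,,\qquad2+6x\,,\qquad1+8x\,.
\]
All other lines of \(\Pi_+\) then have height at least \(13x\) on \((0,1]\), and \(13x>2+4x\) for \(x>2/9\). The first and third displayed lines cross at \(x=1/4\), and the second exceeds their average by \(1/2\). So \(\ell_0\) is close to the first, \(\ell_1\) is close to the third, and the line \(m\) close to the second forms no part of \(\Gamma\).

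At \(x=0.9\) the displayed lines have heights \(5.6\), \(7.4\) and \(8.2\). Hence every \(\yy\) near \((0.9,7.8)\) lies in \(\Delta_0\) and above \(m\). At \(x=-0.4\) the first two have heights \(0.4\) and \(-0.4\), while \(\Gamma_-\) is positive. Hence every \(\xx\) with abscissa near \(-0.4\) and small enough positive height lies in \(C_0\) and above \(m\). The line \(m\) blocks all these pairs, so \(|B_0|>0\). Theorem \ref{thm:error} below shows that \(K\) is finite, so \(K_N\uparrow K>2F\) on this event.

No other line blocks these pairs. Deleting \(m\) therefore increases \(F\) strictly and changes neither curve. Both before and after the deletion, the pattern has the law of \(\Pi\) conditioned on an event of positive probability. An almost sure identity \(F=g(\Gamma_-,\Gamma_+)\) would apply to both patterns, which is impossible.
\end{proof}

\section{Independent coordinates for a seminal curve}\label{sec:dynamics}
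Define \(E_k>0\) and \(R_k\in(0,1)\) by
\begin{equation}\label{eq:start}
 Y_0=2\sqrt{E_0}\,R_0\,,\qquad\sigma_0=2\sqrt{E_0}\,(1-R_0)\,,
\end{equation}
and, for \(k\geq1\), by the first two of the equations
\begin{equation}\label{eq:step}
 Y_k=R_kY_{k-1}\,,\qquad
 \frac1{S_k}=\frac1{S_{k-1}}+\frac{4E_k}{Y_{k-1}^2}\,,\qquad
 \sigma_k-\sigma_{k-1}=\frac{(1-R_k)Y_{k-1}}{S_k}\,.
\end{equation}
The third equation says that \(\ell_{k-1}\) and \(\ell_k\) cross at \(S_k\).

The first assertion of the following lemma is known. It gives the dynamics of \cite[Section 4]{K14}, where \(R_k\) is written \(1-\sqrt{U_k}\) for \(k\geq1\). In the \((a,b)\)-plane it describes the convex hull of Poisson points in a quadrant, and in that form it goes back to Nagaev and Khamdamov; see Nagaev \cite{N} and Groeneboom \cite[Section 2]{G}. We derive it from the multivariate Mecke formula \cite[Chapter 4]{LP}: for a Poisson process \(\eta\) with diffuse \(\sigma\)-finite intensity \(\mu\), and measurable \(f\geq0\),
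\[
 \mathbb{E}\sum_{z_0,\dots,z_n\in\eta\text{ distinct}}f(z_0,\dots,z_n;\eta\setminus\{z_0,\dots,z_n\})
 \quad=\quad\int\Expect{f(z_0,\dots,z_n;\eta)}\d\mu^{\otimes(n+1)}\,.
\]

\begin{lem}\label{lem:law}
The variables \(E_0,R_0,E_1,R_1,\dots\) are independent. Each \(E_k\) is standard Exponential, \(R_0\) is Uniform on \((0,1)\), and \(R_k\) has density \(2(1-r)\) on \((0,1)\) for \(k\geq1\). Given \(\Gamma\), the \(H_n\) are independent Poisson processes, with intensity \(\nu\) restricted to the lines which satisfy \eqref{eq:hidden} and pass above \(P_{n+1}\).
\end{lem}
\begin{proof}
Consider only lines of positive slope and intercept. Call any sequence \((\ell_0,\dots,\ell_n)\) of these a \emph{chain} if the slopes increase and consecutive lines cross at abscissae \(1>S_1>\cdots>S_n>0\). Equations \eqref{eq:start} and \eqref{eq:step} parametrize chains bijectively by \(((0,\infty)\times(0,1))^{n+1}\). For \(k\geq1\), with the earlier lines held fixed,
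\[
 \frac{\partial Y_k}{\partial E_k}=0\,,\qquad
 \frac{\partial Y_k}{\partial R_k}=Y_{k-1}\,,\qquad
 \frac{\partial\sigma_k}{\partial E_k}=\frac{4(1-R_k)}{Y_{k-1}}\,,
\]
while \eqref{eq:start} has absolute Jacobian \(2\). Hence
\begin{equation}\label{eq:jacobian}
 \d\nu(\ell_0)=\d E_0\d R_0\,,\qquad\d\nu(\ell_k)=2(1-R_k)\d E_k\d R_k\,.
\end{equation}

Almost surely, a chain drawn from \(\Pi_+\) gives the first \(n+1\) pieces of \(\Gamma\) exactly when no line of \(\Pi_+\) passes below any of its points \(P_0,\dots,P_n\). The lines below \(P_0\) have measure \(\ell_0(1)^2/4=E_0\). The lines below \(P_k\) but not below \(P_{k-1}\) are those which cross \(\ell_{k-1}\) upwards between these two points, and by concavity they pass below no earlier \(P_j\). In the coordinates used for \(\ell_k\) they fill \((0,E_k)\times(0,1)\), so they have measure \(E_k\). The forbidden lines thus have total measure \(E_0+\dots+E_n\).

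By the Mecke formula, the law of the first \(n+1\) pieces is the product of the measures \eqref{eq:jacobian} weighted by \(e^{-(E_0+\dots+E_n)}\). This is the first assertion. The same formula shows that, given these pieces, the rest of \(\Pi_+\) is Poisson with intensity \(\nu\) on the lines which are not forbidden. For \(j<n\), concavity shows that a line with slope in \((\sigma_j,\sigma_{j+1})\) is forbidden exactly when it passes below \(P_{j+1}\). These slope intervals are disjoint, so \(H_0,\dots,H_N\) have the stated conditional law given \(\ell_0,\dots,\ell_n\) for every \(n>N\), and hence given \(\Gamma\).
\end{proof}

\section{Approximating the central flow}\label{sec:error}
We can now treat both series at once.

\begin{thm}\label{thm:error}
For every \(N\geq0\),
\[
 \Expect{\,|2F-2F_N|\,}\quad\leq\quad\Expect{K-K_N}\quad\leq\quad2\times6^{-N}\,.
\]
In particular both series converge almost surely, and both truncation errors are smaller than \eqref{eq:old}.
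\end{thm}
\begin{proof}
The first inequality holds term by term, by Theorem \ref{thm:rep}. For the second, fix \(n\geq1\). The set \(C_n\) lies in the triangle bounded by \(\ell_n\) and the axes, which has area \(Y_n^2/(2\sigma_n)\). Also \(|\Delta_n|=\frac12(1-S_{n+1})^2(\sigma_{n+1}-\sigma_n)\). Since \(\sigma_n\geq\sigma_n-\sigma_{n-1}\), equations \eqref{eq:step} give
\begin{equation}\label{eq:key}
 |C_n|\,|\Delta_n|\quad\leq\quad\frac{Y_n^2}{4}\,\frac{\sigma_{n+1}-\sigma_n}{\sigma_n-\sigma_{n-1}}
 \quad=\quad(1-R_{n+1})\,\frac{R_n}{1-R_n}\left(\frac{R_n^2Y_{n-1}^2}{4}+S_nE_{n+1}\right).
\end{equation}
If \(R\) has density \(2(1-r)\) then
\[
 \Expect{R}=\frac13\,,\qquad\Expect{R^2}=\frac16\,,\qquad
 \Expect{\frac{R}{1-R}}=1\,,\qquad\Expect{\frac{R^3}{1-R}}=\frac12\,.
\]
In particular \(\Expect{Y_k^2}=\frac43\times6^{-k}\). The pair \((Y_{n-1},S_n)\) does not involve \(R_n\), \(R_{n+1}\) or \(E_{n+1}\), so the right-hand side of \eqref{eq:key} has mean \(\frac23(6^{-n}+\Expect{S_n})\).

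For \(n\geq2\), the sum of the last two increments of \(1/S_n\) and the arithmetic--geometric mean inequality give
\[
 \frac1{S_n}\quad\geq\quad\frac{4E_{n-1}}{Y_{n-2}^2}+\frac{4E_n}{Y_{n-1}^2}
 \quad\geq\quad\frac{8\sqrt{E_{n-1}E_n}}{R_{n-1}Y_{n-2}^2}\,.
\]
The four variables on the right are independent and \(\mathbb{E}[E_k^{-1/2}]=\sqrt\pi\). Hence \(\Expect{S_n}\leq\frac{\pi}{24}\Expect{Y_{n-2}^2}=2\pi\times6^{-n}\). The bound \(2\pi\times6^{-n}\) also holds for \(n=1\), because \(S_1<1\). Summing over \(n>N\) and over both signs,
\[
 \Expect{K-K_N}\quad\leq\quad\frac43(1+2\pi)\sum_{n>N}6^{-n}
 \quad=\quad\frac{4(1+2\pi)}{15}\times6^{-N}\quad<\quad2\times6^{-N}\,.\qedhere
\]
\end{proof}

The enclosing triangle is taken from \cite{K14}, where a slope is also bounded below by a single increment, in the final moment estimates. The saving here comes from doing this at the outset and in every term, so that \eqref{eq:key} involves only a ratio of consecutive increments.

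It remains to check that \(2F_N\) can be computed to any prescribed accuracy from finitely many lines. Take \(M>N\). On each side, use Lemma \ref{lem:law} to simulate \(\ell_0,\dots,\ell_M\) and the finite sets \(H_0,\dots,H_N\). The term \(|C_n|\,|\Delta_n|-|B_n|\) is the integral, over \(\yy\in\Delta_n\), of the area of the part of \(G_-\) lying below \(\ell_n\) and below each line of \(H_n\) that passes under \(\yy\). This integrand is constant on each of the finitely many polygons into which \(H_n\) cuts \(\Delta_n\).

Now replace \(G_+\) by the polygon under \(\min(\ell_0,\dots,\ell_M)\), and \(G_-\) likewise. This turns \(2F_N\) into a finite sum of products of areas of polygons. The boundary of \(G_+\) moves only where \(x<S_{M+1}\), and there \(\sigma_Mx\leq\Gamma(x)\leq Y_M+\sigma_Mx\). So each \(G_\pm\) gains area at most \(Y_M^\pm\), and \(2F_N\) changes by at most
\[
 \max(Y_M^-,Y_M^+)\Bigl(\Gamma_-(-1)+\Gamma_+(1)+\sum_\pm\sum_{n=0}^N|\Delta_n^\pm|\Bigr)\,.
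\]
This bound is known from the lines already simulated, and it tends to zero as \(M\to\infty\). Given \(\varepsilon>0\), increase \(M\) until the bound falls below \(\varepsilon\). The procedure almost surely stops, and it returns \(2F\) with \(L^1\) error at most \(2\times6^{-N}+\varepsilon\).

\section{Conclusion}\label{sec:conclusion}
The seminal curves alone do not determine the central flow. They do confine the missing information to finitely many hidden lines at each stage. Once these are included, the aims of \cite{K14} are met: the flow has an exact series representation, which can be simulated from finitely many lines with an explicit and geometrically small \(L^1\) error. The question raised in \cite{K14} of whether the flow can be simulated perfectly is not addressed here, though Proposition \ref{prop:false} shows that such an algorithm should aim at \eqref{eq:rep} rather than \eqref{eq:K}.

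\end{document}
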